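\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bP}{\mathbf\Pi}
\newcommand{\lang}{\mathrm L}
\newcommand{\val}{\mathrm{val}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\sneg}{{\sim}}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Less}{\mathsf{Less}}
\newcommand{\Both}{\mathsf{Both}}
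\newcommand{\myPar}[1]{\medskip\noindent{\bf #1}\ }

\title{How exactly unambiguous languages exhaust the index hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skrzypczak proved that unambiguous languages of infinite trees have unbounded alternating parity index. We sharpen this theorem in two ways, both optimal.

First, we determine the number of priorities that is needed. For every $n\geq2$, an unambiguous automaton with $n+1$ priorities, starting from either parity, can recognise a language beyond all alternating automata with $n$ priorities. For $n\geq3$, no unambiguous automaton with $n$ priorities can leave either of the two dual classes of that level.

Second, we determine which levels have a complete unambiguous language. The game language $W_{i,k}$ is Wadge equivalent to an unambiguous language if and only if its most significant priority $i$ is odd or $k-i\leq2$. In particular, some Wadge degrees of regular tree languages contain no unambiguous language.
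\end{abstract}

\section{Introduction}

An automaton is \emph{unambiguous} if no input has two accepting runs. Over words this restriction costs no expressive power. Over infinite trees it does: the set of trees in which a given letter occurs has no unambiguous automaton~\cite{CLNW}, and the possible degrees of ambiguity form a strict hierarchy~\cite{RT}. One would therefore like to know how complicated an unambiguous tree language can be.

Two measures are commonly used. The \emph{index} of a language is the range $(i,k)$ of priorities needed by an alternating parity tree automaton (\emph{ATA}) for it. Its \emph{Wadge degree} is its class under continuous reductions. The two are linked by the languages $W_{i,k}$ of parity games won by the existential player. These are complete for the respective indices and witness strictness of the index hierarchy~\cite{Arnold,AN,Bradfield}.

Hummel~\cite{Hummel} found an unambiguous language that is complete for the analytic sets, and one beyond the $\sigma$-algebra they generate. Duparc, Fournier, and Hummel~\cite{DFH} built a long Wadge chain of unambiguous automata with three priorities. Skrzypczak~\cite{Skrzypczak} then proved that for every index there is an unambiguous language outside it. To get beyond $n$ priorities his automaton uses at least $n+2$. Its language is hard for both dual classes of that level, and so is complete for neither. In the other direction, Michalewski and Skrzypczak~\cite{MS} showed that if the most significant priority of an unambiguous automaton is even, then its language also has the dual alternating index.

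This leaves two questions: how many priorities does it take to leave a given level, and which levels can be hit exactly? We answer the first in full, and the second for Wadge completeness. Throughout, the \emph{least} priority seen infinitely often decides acceptance.

\begin{theorem}\label{thm:cost}
Let $n\geq2$.
\begin{enumerate}
\item For each of the indices $(0,n)$ and $(1,n{+}1)$ there is an unambiguous automaton of that index such that both $W_{0,n-1}$ and $W_{1,n}$ reduce continuously to its language. No ATA with $n$ priorities recognises this language.
\item The language of every unambiguous automaton of index $(0,n)$ or $(1,n{+}1)$ is recognised by an ATA of index $(0,n)$ and by an ATA of index $(1,n{+}1)$.
\end{enumerate}
\end{theorem}

Thus, for $k-i\geq2$, the least number of priorities with which an unambiguous automaton can leave the level $(i,k)$ is exactly $k-i+2$. The case $(0,n)$ of Item~2 follows from~\cite{MS}. We add the case $(1,n{+}1)$, and Item~1 shows that neither case can be lowered by a level.

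One might expect that unambiguous languages realise all the Wadge degrees of regular ones. This fails already for $W_{0,3}$.

\begin{theorem}\label{thm:complete}
Let $i<k$. There is an unambiguous language Wadge equivalent to $W_{i,k}$ if and only if $i$ is odd or $k-i\leq2$. In these cases the language can be chosen to be recognised by an ATA of index $(i,k)$.
\end{theorem}

The case $k-i=1$ is known, see~\cite{Hummel}. For the excluded indices we prove a collapse: an unambiguous language that reduces to $W_{i,k}$ also reduces to its complement.

Our examples use two ideas of~\cite{Skrzypczak}: a third subtree that tells a player how to move, and a letter that exchanges the players. In place of signatures we use the stage comparison method of Moschovakis~\cite{Moschovakis}, one priority at a time. Section~\ref{sec:fewer} builds on~\cite{MS} and on the separation argument of Santocanale and Arnold~\cite{SA}. Section~\ref{sec:even} uses the consistent markings of Bilkowski and Skrzypczak~\cite{BS}. It needs an existence statement of the kind conjectured there, which serves only as a tool and is proved in the form we require.

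\section{Basic notions}

Trees are labelled by a finite ranked alphabet, which may contain nullary letters. The children of a node $u$ are $u0,u1,\ldots$, the root is $\epsilon$, and $t\restr u$ is the subtree at $u$. Branches are infinite. We write $\chi(\varphi)\in\{0,1\}$ for the truth value of a statement $\varphi$.

\myPar{Automata} We use non-deterministic parity tree automata as in~\cite{Skrzypczak}. An automaton has \emph{index} $(i,k)$ if its priorities lie in $\{i,\ldots,k\}$. We sometimes put priorities on the edges from a node to its children. Storing them in the states of the children does not change the number of runs.

For a state $q$ and a transition $\delta$, let $L_q$ and $L_\delta$ be the sets of trees with an accepting run that starts with $q$ and $\delta$, respectively. When given an unambiguous automaton, we delete the states that occur in no accepting run. Then distinct transitions from the same state have disjoint languages.

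We describe ATAs by their acceptance games between $\exists$ and $\forall$, in which a player who cannot move loses. For $n\geq2$, let $\Sigma_n$ and $\Pi_n$ be the classes of languages of ATAs of index $(1,n)$ and $(0,n{-}1)$. Each consists of the complements of the other. Up to an even shift, these are all the indices $(i,k)$ with $i<k$.

We use the following classical results~\cite{Thomas,Zielonka}. Parity games are determined. A player whose objective is a disjunction of parity conditions has a positional strategy on her winning region. Games with $\omega$-regular objectives on finite graphs are determined with finite memory. Every $\omega$-regular language has a non-deterministic B\"uchi and a deterministic parity automaton. Every non-empty MSO-definable set of trees contains a tree with finitely many distinct subtrees. Our B\"uchi word automata always have a transition available.

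\myPar{Games} We also call the players $1=\exists$ and $0=\forall$. A \emph{predicate} is a function from a fixed set of inputs to $\{0,1\}$. A \emph{game over} a class $\Kk$ of predicates has a countable set of positions. Each position has an owner and two moves, numbered $0$ and $1$. A move either leads to a position and carries a priority, or ends the play and carries an \emph{outcome} $g\in\Kk$. On an input $x$, a finished play is won by the player $g(x)$. An infinite play is won by $1$ if the least priority seen infinitely often is even. The \emph{value} of a position is the predicate that maps $x$ to the winner from that position.

A game has \emph{height} $m$ if its priorities lie in $\{1,\ldots,m\}$. For $m=0$ this means that every move ends the play. Let $\Gamma_m(\Kk)$ consist of the values of positions in games of height $m$ over $\Kk$, and of their negations. Note that $\Kk\subseteq\Gamma_m(\Kk)$. The \emph{dual} of a game with priorities in $\{2,\ldots,m\}$ is obtained by exchanging the owners, negating the outcomes, and subtracting $1$ from the priorities. It has height $m-1$ and the negated values.

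\myPar{Topology} A set $A$ \emph{reduces} to $B$ if $A=f^{-1}(B)$ for a continuous $f$. Sets that reduce to each other are \emph{Wadge equivalent}. The language $W_{i,k}$ consists of the full binary trees, labelled by owners and priorities from $\{i,\ldots,k\}$, on which $\exists$ wins the induced parity game. Let $\bS_n$ be the class of sets of trees that reduce to $W_{1,n}$, and $\bP_n$ the class of their complements. Exchanging the players maps $W_{0,n-1}$ onto the complement of $W_{1,n}$.

\begin{fact}[\cite{AN}]\label{ft:strict}
$W_{1,n}\notin\bP_n$ and $W_{0,n-1}\notin\bS_n$.
\end{fact}

Suppose that a finitely branching parity game with priorities in $\{1,\ldots,n\}$ depends continuously on a tree. Unravelling it shows that the set of trees on which $\exists$ wins is in $\bS_n$. In particular $\Sigma_n\subseteq\bS_n$ and $\Pi_n\subseteq\bP_n$.

Conversely, every set in $\bS_n$ is the value of a position in one fixed game of height $n$ over the continuous predicates. For $W_{1,n}$, let $\exists$ announce the label of each visited node, and let $\forall$ either accept it or end the play by testing it. For other sets, compose the outcomes with the reduction.

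\section{The languages}

Fix $n\geq2$. We define three automata $\Ee$, $\Oo$, and $\Ss$. Put $m=n$ for $\Ee$, and $m=n-1$ for the other two. The alphabet has nullary letters $0,1$, unary letters $[1],\ldots,[m],\sneg,\#$, and ternary letters $\pl0,\pl1$. The third subtree of a ternary node is its \emph{advice}.

There is a state $\top$, which accepts every tree by a single run. The other states are the pairs $(b,r)$ with a \emph{claim} $b\in\{0,1\}$ and a counter $r\in\{0,\ldots,2m+1\}$. The initial state is $(1,0)$. The transitions from $(b,r)$ are as follows.
\begin{itemize}
\item The leaf $b$ is accepted and the leaf $1-b$ is not.
\item Over $[j]$, the child gets $(b,r)$.
\item Over $\sneg$, the child gets $(1-b,r+1)$, provided that $r\leq2m$.
\item Over $\#$, the child gets $(b,0)$. The automaton $\Ee$ lacks this transition.
\item Over $\pl{1-b}$, the children get $(b,r)$, $(b,r)$, and $\top$.
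\item Over $\pl b$, the automaton chooses $d\in\{0,1\}$. The child $d$ gets $(b,r)$, the child $1-d$ gets $\top$, and the third child gets $(d,0)$. We call this last edge an \emph{advice edge}.
\end{itemize}
The priority of an edge depends on the claim $b$ at its upper end:
\[
\begin{array}{c|cc|cc|c|c}
&\multicolumn{2}{c|}{\text{below }[j]}&\multicolumn{2}{c|}{\text{below }\#}&\text{advice}&\text{index}\\
&b=1&b=0&b=1&b=0&\text{edge}&\\\hline
\Ee&j&j-1&&&0&(0,n)\\
\Oo&j+2&j+1&1&2&2&(1,n{+}1)\\
\Ss&j&j+1&1&1&0&(0,n)
\end{array}
\]
Edges that enter $\top$ have priority $2$. All remaining edges are treated like the edge below $[m]$.

Let $\Ss^-$ be the variant of $\Ss$ that sends $\top$ to every advice. It has index $(1,n)$, and from each state it accepts at least the trees that $\Ss$ does.

\begin{lemma}\label{lem:disjoint}
None of $\Ee$, $\Oo$, $\Ss$, $\Ss^-$ accepts a tree both from a state with claim $0$ and from a state with claim $1$. Consequently $\Ee$, $\Oo$, and $\Ss$ are unambiguous.
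\end{lemma}

\begin{proof}
Take two such runs. Descend from the root, and at a letter $\pl b$ go to the child chosen by the run that claims $b$. The two claims stay opposite, so no leaf is reached. We obtain a branch without advice edges.

If it contains infinitely many letters $\#$, then on it one of the runs sees priority $1$ infinitely often and never sees $0$. Otherwise the counters allow only finitely many letters $\sneg$. Then the claims stabilise, and from some point on the priorities of one run exceed those of the other by exactly $1$. In both cases one run is rejecting.

The only choice in a run is that of $d$, and the advice is accepted from at most one of the states $(d,0)$. This gives unambiguity.
\end{proof}

The next proof follows an argument from~\cite{MS}.

\begin{lemma}\label{lem:upperS}
$\lang(\Ss)\in\Sigma_n$.
\end{lemma}

\begin{proof}
Let $\Bb$ be a B\"uchi word automaton for the sequences of priorities that violate the parity condition. In our game $\exists$ chooses transitions of $\Ss$. When she sends $(d,0)$ to an advice, $\forall$ may \emph{check} it, and the play continues in the acceptance game of $\Ss^-$ from $(d,0)$ on that advice. Otherwise $\forall$ chooses a child and extends a run of $\Bb$ on the priorities seen so far. An infinite play without a check is won by $\exists$ if this run is not accepting. This part needs only the priorities $1$ and $2$, so the index is $(1,n)$.

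An accepting run of $\Ss$ gives $\exists$ a winning strategy. Conversely, a winning strategy must survive every check. By Lemma~\ref{lem:disjoint} for $\Ss^-$, its choices depend only on the current node and not on the run of $\Bb$. Hence they form a run of $\Ss$. If this run had a rejecting branch, $\forall$ would win by following that branch with an accepting run of $\Bb$.
\end{proof}

\section{Stages}

In this section $\Kk$ is closed under negation. Let $G$ be a game of height $m\geq1$ over $\Kk$, with the set of positions $Z$. For $Y\colon Z\to\{0,1\}$, let $G[Y]$ be the game in which each move of priority $1$, leading to a position $w$, ends the play with the outcome $Y(w)$ instead. Let $\Phi_z(Y)$ be the value of $z$ in $G[Y]$. It is monotone in $Y$.

Fix an input. The \emph{stage} $|z|$ is defined by transfinite induction as the least ordinal $\alpha$ with $\Phi_z(Y_\alpha)=1$, where $Y_\alpha(w)=\chi(|w|<\alpha)$. If there is none then $|z|=\infty$. For every $\alpha$, including $\alpha=\infty$, we have
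\begin{equation}\label{eq:stage}
\Phi_z(Y_\alpha)=1\quad\text{iff}\quad|z|<\infty\text{ and }|z|\leq\alpha.
\end{equation}

\begin{lemma}\label{lem:restart}
The winner from $y$ in $G$ is $\chi(|y|<\infty)$, and this is also the winner from $y$ in $G[Y_{|y|}]$. He wins $G$ as follows: at the start and after each move of priority $1$, being in a position $w$, he switches to a winning strategy from $w$ in $G[Y_{|w|}]$.
\end{lemma}

\begin{proof}
The winner in $G[Y_{|y|}]$ is given by~\eqref{eq:stage}. If he is player $1$, the stage drops at each switch. So there are finitely many switches, and he wins the last segment. If he is player $0$, each switch happens at stage $\infty$. So either he wins a last segment, or priority $1$ occurs infinitely often.
\end{proof}

The next lemma is a game form of the stage comparison theorem~\cite{Moschovakis}. For $R\colon Z^2\to\{0,1\}$ put
\begin{align*}
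\Lambda_{z,w}(R)&=\Phi_z\big(z'\mapsto R(z',w)\big),\\
\Psi_{z,y}(R)&=\Lambda_{z,z}(R)\wedge\neg\Phi_y\big(w\mapsto\neg\Lambda_{z,w}(R)\big),
\end{align*}
and let $R_\beta(z',w)=\chi\big(|z'|<\min(\beta,|w|)\big)$. If $\beta\geq|z|$ then, by~\eqref{eq:stage}, $\Lambda_{z,w}(R_\beta)=1$ iff $|z|<\infty$ and $|z|\leq|w|$. For $|z|<\infty$ the argument of $\Phi_y$ above is therefore $Y_{|z|}$. Using~\eqref{eq:stage} again, we get
\begin{equation}\label{eq:compare}
\Psi_{z,y}(R_\beta)=\chi(|z|<|y|)\qquad\text{whenever }\beta\geq|z|.
\end{equation}

\begin{lemma}\label{lem:compare}
For all $z,y\in Z$, the predicate $\chi(|z|<|y|)$ is the value of a position in a game of height $m$ over $\Kk$.
\end{lemma}

\begin{proof}
A \emph{round} from $(z,y)$ evaluates $\Psi_{z,y}$. Player $0$ picks a conjunct, the occurrence of $\Phi_y$ is played in the dual game, and that of $\Phi_z$ in the original one. Where $R(z',w)$ is asked for, a new round starts from $(z',w)$. The moves that connect these parts have priority $1$, so the height is $m$.

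If $|z|<|y|$, apply~\eqref{eq:compare} with $\beta=|z|$. Player $1$ can either win within the round or reach a pair $(z',w)$ with $|z'|<|w|$ and $|z'|<|z|$. The latter can happen only finitely often, so he wins. If $|z|\geq|y|$, apply~\eqref{eq:compare} with $\beta=\infty$. Player $0$ can either win within the round or reach a pair with $|z'|\geq|w|$. He also wins if there are infinitely many rounds.
\end{proof}

\begin{corollary}\label{cor:reduction}
For $A,B\in\bS_n$ in the same space there are disjoint sets $A',B'\in\bS_n$ with $A\setminus B\subseteq A'$ and $B\setminus A\subseteq B'$.
\end{corollary}

\begin{proof}
Let $A$ and $B$ be the values of positions $z$ and $y$ in one game of height $n$ over the continuous predicates. Define $A'$ by $|z|<|y|$ and $B'$ by $|y|<|z|$.
\end{proof}

It follows that the moves of winning strategies can themselves be computed by games.

\begin{lemma}\label{lem:strategy}
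Let $G$ have height $m\geq0$ over $\Kk$. There are predicates
\[\sigma_p\in\Gamma_1(\Gamma_2(\cdots\Gamma_m(\Kk)\cdots)),\]
one for each finite unfinished play $p$ from any position, with the following property. For every input $x$ and position $z$, the winner from $z$ wins by taking the move $\sigma_p(x)$ whenever it is his turn after $p$.
\end{lemma}

\begin{proof}
For $m=0$ the owner takes the move $0$ iff it wins. This predicate is an outcome or its negation, so it lies in $\Kk$.

Let $m\geq1$. By Lemma~\ref{lem:compare}, each $G[Y_{|y|}]$ is a game over $\Gamma_m(\Kk)$. Its dual has height $m-1$, so the induction hypothesis gives predicates $\sigma^y_{p'}$ in the required class that describe winning strategies in $G[Y_{|y|}]$. Given $p$, let $p'$ be its suffix after the last move of priority $1$, or all of $p$ if there is no such move. Let $y$ be the first position of $p'$, and put $\sigma_p=\sigma^y_{p'}$. Lemma~\ref{lem:restart} completes the proof.
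\end{proof}

\section{Construction of the reductions}

\begin{proposition}\label{pro:hard}
Every set $A\in\bS_n$ reduces to each of $\lang(\Ee)$, $\lang(\Oo)$, and $\lang(\Ss)$. Its complement reduces to $\lang(\Ee)$ and to $\lang(\Oo)$.
\end{proposition}

With Lemma~\ref{lem:disjoint} and Fact~\ref{ft:strict}, this gives Item~1 of Theorem~\ref{thm:cost}. With Lemma~\ref{lem:upperS}, it gives Theorem~\ref{thm:complete} for odd $i$. The rest of this section proves the proposition.

\subsection{Patterns}

Fix one of the three automata, with its parameter $m$, and a class $\Kk_0$ closed under negation. Let $m_1,\ldots,m_{2m}$ be the sequence $m,\ldots,1,m,\ldots,1$, and put $\Kk_\ell=\Gamma_{m_\ell}(\Kk_{\ell-1})$. For a game of height $m_\ell$ over $\Kk_{\ell-1}$, the predicates $\sigma_p$ of Lemma~\ref{lem:strategy} lie in $\Kk_{\ell-1+m_\ell}$. This is $\Kk_m$ or $\Kk_{2m}$, so they always lie in $\Kk_{2m}$.

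A \emph{pattern} is a tree that may have additional leaves, called \emph{ports}, labelled by members of $\Kk_0$. We define a pattern $T_\ell(f)$ for each $f\in\Kk_\ell$. Let $T_0(f)$ be a single port $f$. For $\ell\geq1$, fix a game of height $m_\ell$ over $\Kk_{\ell-1}$ and a position $z$ whose value is $f$ or $\neg f$. Accordingly, let $T_\ell(f)$ be $V_z$ or $\sneg(V_z)$. Here, for a play $p$ that ends in a position of the player $b$,
\[
V_p=\pl b\big(V_p^0,V_p^1,T_{2m}(\sigma_p)\big),\qquad
V_p^d=\begin{cases}
[j](V_{pd})&\text{if the move $d$ has priority $j$,}\\
T_{\ell-1}(g)&\text{if the move $d$ has outcome $g$.}
\end{cases}
\]
A letter is produced before each recursive call, so the patterns are well defined.

\begin{lemma}\label{lem:pattern}
For every input $x$ there is a run on $T_\ell(f)$ from $(f(x),0)$, defined down to the ports, that is accepting on every branch. It gives each port $g$ either the state $\top$ or a state $(g(x),r)$ with $r\leq2m$.
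\end{lemma}

\begin{proof}
The run enters each subpattern $T_{\ell'}(g)$ either in $\top$ or with the claim $g(x)$. In the latter case the claim $b$ throughout the corresponding $V_z$ is the winner from $z$. At the root of $V_p$, if it is labelled $\pl b$, the run chooses $d=\sigma_p(x)$. This is the correct claim for the advice. The run thus follows a winning strategy of $b$, so every outcome it reaches equals $b$, which is again the correct claim. Each $T_{\ell'}$ contributes at most one $\sneg$, and $\ell'$ decreases between advice edges. So the counter never exceeds $2m$.

Consider a branch that avoids $\top$. Patterns contain no $\#$, so on them the priority of advice edges is the least one, and it is even. If the branch has finitely many advice edges, it ends inside a single $V_z$ and follows a play won by the claimed player $b$. The least $j$ with infinitely many letters $[j]$ on it is even for $b=1$ and odd for $b=0$. In both cases the table assigns an even priority.
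\end{proof}

Let $A$ be the value of a position $z_0$ in a game $G$ of height $n$ over the continuous predicates. Let $Z$ be its set of positions.

\myPar{The case of $\Ee$} Let $\Kk_0$ be the continuous predicates, and let $f$ be the characteristic function of $A$ or of its complement. Since $m=n$, we have $f\in\Kk_1$. Map $x$ to $T_1(f)$ with each port $g$ replaced by the leaf $g(x)$. This map is continuous, and the resulting tree is accepted from $(f(x),0)$. By Lemma~\ref{lem:disjoint}, it lies in $\lang(\Ee)$ iff $f(x)=1$.

\subsection{Joining patterns}

Now $m=n-1$. The inputs are pairs $(x,Y)$ with $Y\colon Z\to\{0,1\}$. The class $\Kk_0$ consists of the continuous predicates of $x$, the variables $Y(w)$, and their negations. The dual of $G[Y]$ has height $m$ over $\Kk_0$, so $\Phi_y,\neg\Phi_y\in\Kk_1$. We use this dual game to build $T_1(\neg\Phi_y)=V_y$ and $T_1(\Phi_y)=\sneg(V_y)$.

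To \emph{fill} a pattern with trees $(s_w)_{w\in Z}$, replace each port $Y(w)$ by $\#(s_w)$, each port $\neg Y(w)$ by $\sneg(\#(s_w))$, and each other port $g$ by the leaf $g(x)$. The run of Lemma~\ref{lem:pattern} for $(x,Y)$ then enters $s_w$ in $\top$ or in $(Y(w),0)$. In the trees built below only the labels of leaves depend on $x$, and they do so continuously. After joining the runs on the patterns, it will remain to examine the branches that avoid $\top$ and cross infinitely many letters $\#$.

\myPar{The case of $\Oo$} For $z\in Z$ and a finite $S\subseteq Z$, let
\[f_{z,S}=\Phi_z\wedge\bigwedge_{y\in S}\neg\Phi_y\ \in\ \Kk_2.\]
Define $\First(z,S)$ recursively as $T_2(f_{z,S})$ filled with the trees $\First(w,S\cup\{z\})$. Its \emph{intended claim} is $\chi(|z|<\min_{y\in S}|y|)$, where $\min\emptyset=\infty$.

Let $\alpha$ be the least stage in $S\cup\{z\}$. The intended claim of $\First(w,S\cup\{z\})$ is $Y_\alpha(w)$. By~\eqref{eq:stage}, that of $\First(z,S)$ is $f_{z,S}(x,Y_\alpha)$. So the runs for the inputs $(x,Y_\alpha)$ join into a run that makes the intended claims.

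Suppose that a branch enters $\First(z_1,S_1),\First(z_2,S_2),\ldots$ in turn. Then $z_j\in S_{j'}$ for $j<j'$. Hence the stages $|z_j|$ of the trees with claim $1$ strictly decrease. The branch therefore sees priority $1$ finitely often and priority $2$ infinitely often, and the run is accepting.

Thus $\First(z_0,\emptyset)$ is accepted with the claim $\chi(x\in A)$. By Lemma~\ref{lem:disjoint}, this tree reduces $A$ to $\lang(\Oo)$, and $\sneg(\#(\First(z_0,\emptyset)))$ reduces the complement of $A$.

\myPar{The case of $\Ss$} Call a port of $V_y$ \emph{main} if it lies in no advice. A main variable port has the form $\neg Y(w)$. Unless it gets $\top$, it gets the same claim as the root of $V_y$. We fill the main ports and the other ports differently:
\begin{itemize}
\item $\Win(y)$ is $\sneg(V_y)$ with $\Win(w)$ at the main ports and $\Less(w,y)$ at the others;
\item $\Less(z,y)$ is $V_y$ with $\Less(w,z)$ at the main ports and $\Both(w,z,y)$ at the others;
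\item $\Both(w,z,y)=\pl0\big(\Less(w,y),\Less(w,z),\Less(z,y)\big)$.
\end{itemize}
We show that $\Win(z_0)\in\lang(\Ss)$ iff $x\in A$.

Take an accepting run on $\Win(z_0)$. Its choices outside the advice subtrees define a strategy of player $1$ in $G$, since the run has claim $0$ in each copy of the dual game. The finished plays of this strategy are winning. An infinite play corresponds to a branch without advice edges, which must have finitely many letters $\#$. After the last of them, a move of priority $j$ in $G$ appears as $[j-1]$ with claim $0$ and gets priority $j$. So the infinite plays are winning too, and $x\in A$.

For the converse, let $|z_0|<\infty$. We build a run that makes only the following claims, where $\alpha=\min(|z|,|y|)$:
\[
\begin{array}{lll}
1&\text{on }\Win(y),&\text{where }|y|<\infty;\\
\chi(|z|<|y|)&\text{on }\Less(z,y),&\text{where }\alpha<\infty;\\
\chi(|w|<\alpha)&\text{on }\Both(w,z,y),&\text{where }\alpha<\infty.
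\end{array}
\]

On $\Win(y)$ use the run for $(x,Y_{|y|})$. The main ports it reaches satisfy $|w|<|y|$, and all ports get the listed claims.

On $\Less(z,y)$ use the run for $(x,Y_\alpha)$. Its claim $\neg\Phi_y(Y_\alpha)$ equals $\chi(|z|<|y|)$, and the ports that are not main get the listed claims. If the claim is $1$, the main ports reached satisfy $|w|\geq\alpha=|z|$. So $\Less(w,z)$ correctly gets claim $0$, and its minimum is still $\alpha$. If the claim is $0$, they satisfy $|w|<\alpha\leq|z|$. So $\Less(w,z)$ correctly gets claim $1$, and its minimum is below $\alpha$.

On $\Both(w,z,y)$, claim $1$ passes correctly to the first two children. With claim $0$, choose $d=\chi(|z|<|y|)$. This is the listed claim for the advice. The child $d$ compares $w$ with a position of stage $\alpha$, so it correctly gets claim $0$.

A branch with infinitely many advice edges is accepting. Any other branch eventually crosses $\#$ only at main ports. Along the trees $\Win$ the stage then drops at each crossing. Along the trees $\Less$ the minimum never grows, and it drops at every second crossing. So there are finitely many crossings, and the run is accepting. This proves Proposition~\ref{pro:hard}.

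\section{Why fewer priorities are not enough}\label{sec:fewer}

\begin{proposition}\label{pro:fewer}
Let $\Aa$ be an unambiguous automaton of index $(1,k)$, with $k\geq3$. The complement of $\lang(\Aa)$ is recognised by an ATA of index $(1,k)$. If $\Aa$ does not use priority $1$, it is recognised by an ATA of index $(0,k{-}2)$.
\end{proposition}

Item~2 of Theorem~\ref{thm:cost} follows by taking $k=n+1$ for the index $(1,n{+}1)$, and $k=n+2$ for the index $(0,n)$ shifted by $2$.

\begin{proof}
Consider the following game on pairs $(\delta,\delta')$ of transitions over a common letter. Pathfinder chooses a direction. His opponent then chooses a new pair of transitions over a common letter, starting from the two states sent in that direction. Pathfinder wins an infinite play if at least one coordinate violates the parity condition. A winning strategy of the opponent amounts to a tree in $L_\delta\cap L_{\delta'}$ with two accepting runs. So Pathfinder wins from exactly the pairs with disjoint languages, by a positional strategy which we fix. The two states in the direction he chooses also have disjoint languages.

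Form the graph on these pairs whose edges are the rounds consistent with this strategy. Label each edge by the priorities of the two states entered, and delete the edges that carry a $1$. In a strongly connected component with an edge, some path takes every edge infinitely often. Hence in one of the two coordinates the least priority of the component is odd. Choose such a coordinate and call it \emph{decisive}. Its priorities in the component lie in $\{3,\ldots,k\}$.

\myPar{Duels} Fix a tree $t$. Let $\delta,\delta'$ be distinct transitions from one state over the letter $t(u)$, listed according to a fixed order of transitions. In their \emph{duel} at $u$, each coordinate is defended by one player. The play moves to the child selected by Pathfinder's strategy.
\begin{itemize}
\item If one of the two states there has priority $1$, the duel \emph{stops} at the first such state. Its defender wins iff that state accepts the current subtree.
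\item Otherwise the defenders in turn choose transitions from their states over the current letter, and the duel goes on.
\end{itemize}
An infinite duel ends up in one component. The defender of its decisive coordinate wins iff that coordinate satisfies the parity condition.

A defender who follows an accepting run wins the duel. Indeed, the other state never accepts the current subtree, and in an infinite duel the other coordinate violates the parity condition.

\myPar{The main game} In the game $M(u,q)$, the player $\forall$ chooses a transition $\delta$ from $q$ over $t(u)$. Then $\exists$ may name another such transition and defend it in a duel against $\delta$. Otherwise she chooses a child, where the game continues with the state given by $\delta$. In doing so she extends a run of a B\"uchi automaton for the violations of the parity condition. She wins an infinite play without a duel iff her run is accepting.

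We claim that $\forall$ wins $M(u,q)$ iff $t\restr u\in L_q$. If he has an accepting run, he wins by following it. Conversely, a winning strategy only chooses transitions that win their duels against all the alternatives. For a given node and state there is at most one such transition. So his choices form a run, and $\exists$ would win along any rejecting branch of it.

\myPar{Removing the stops} To obtain an ATA, let $\forall$ choose an initial state $q$ and play $M(\epsilon,q)$ with one change. Suppose that a duel stops at a node $v$ and a state $p$. If $\exists$ defends $p$, the play continues in the acceptance game of $\Aa$ from $p$ on $t\restr v$. If $\forall$ defends $p$, the play \emph{restarts} with $M(v,p)$. A play with infinitely many restarts is won by $\exists$.

If $t\notin\lang(\Aa)$, then $\exists$ follows her winning strategies in the games $M$. At a stop, either her state accepts and she wins, or the state of $\forall$ does not accept and she again has a winning strategy after the restart.

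If $t\in\lang(\Aa)$, then $\forall$ follows the accepting run throughout. The restarts happen at successive nodes of one branch where this run has priority $1$, so there are finitely many. At a stop on a state of $\exists$, that state does not accept, and she loses. He wins the other plays as before.

It remains to count priorities. Restarts get $0$, and the B\"uchi condition of $\exists$ uses $0$ and $1$. Inside a component, a decisive priority $j$ becomes $j-2$ if $\exists$ defends it, and $j-3$ if $\forall$ does. The remaining moves get $k-2$. So the priorities outside the acceptance game of $\Aa$ lie in $\{0,\ldots,k-2\}$. If $\Aa$ does not use priority $1$, there are no stops and we are done. Otherwise add $2$ to these priorities, which gives the index $(1,k)$.
\end{proof}

\section{The even levels}\label{sec:even}

It remains to prove Theorem~\ref{thm:complete} for the classes $\Pi_n$.

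\subsection{Two and three priorities}

Let $L_2$ be the set of binary trees over $\{a,b\}$ that have a branch labelled only by $a$ and turning left infinitely often. Hummel~\cite{Hummel} proved that $L_2$ and its complement are unambiguous, that $L_2\in\Pi_2$, and that $L_2$ is complete for the analytic sets. As $W_{0,1}$ is analytic, this settles $n=2$.

\begin{proposition}
There is an unambiguous language $L_3\in\Pi_3$ to which $W_{0,2}$ reduces.
\end{proposition}

\begin{proof}
A \emph{$b$-block} is a full binary tree of ternary nodes labelled $\pl b$, joined by the directions $0$ and $1$. The third children of its nodes are its \emph{exits}. Given values of the exits, a $b$-block has value $b$ iff it has a branch that takes the direction $0$ infinitely often and has only exits of value $b$. Otherwise it has value $1-b$. Both kinds of blocks are monotone.

A \emph{circuit} is a tree in which the root and every exit is a leaf $0$ or $1$ or the root of a block. Call these nodes \emph{gates}. A \emph{solution} assigns values to the gates in agreement with all leaves and blocks. A \emph{chain} is an infinite sequence of gates of value $1$, each an exit of the preceding one. By monotonicity and well-founded induction, a solution without chains is the least solution. Let $L_3$ consist of the circuits whose least solution has no chain and gives $0$ to the root.

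\myPar{Unambiguity} An automaton guesses a solution without chains that gives $0$ to the root. There is at most one. It verifies each block with an unambiguous automaton for $L_2$ or its complement. The shape of the circuit and the absence of chains are checked deterministically. A product with a deterministic word automaton turns the combined condition on branches into a parity condition.

\myPar{Index} The least solution is computed by the following game. In a $b$-block the player $b$ builds a branch, and the opponent may take any exit along it. Exits have priority $1$. The directions $0$ and $1$ have priorities $2$ and $3$ in $1$-blocks, and $1$ and $2$ in $0$-blocks. So having value $0$ is a condition of index $(0,2)$.

To test for chains, $\forall$ goes to some gate and builds a branch from it. At any gate on this branch $\exists$ may leave and prove that its value is $0$. If she never does, she wins iff the branch meets finitely many gates. This needs only the priorities $1$ and $2$, and the shape is a safety condition. Hence $L_3\in\Pi_3$.

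\myPar{Hardness} Let $W_{1,3}$ be the value of $z_0$ in a game $G$ of height $3$ over the continuous predicates. Add a position $y_0$ whose two outcomes are $0$, so that $|y_0|=\infty$.

The game $G[Y]$ has priorities $2$ and $3$. By K\"onig's lemma, player $1$ wins it from $z$ iff there is a sequence $\theta_0,\theta_1,\ldots$ of finite initial parts of a strategy with two properties. First, $\theta_{r+1}$ prolongs each unfinished play of $\theta_r$ until it ends or passes priority $2$. Second, all finished plays have outcome $1$.

A branch of a block with infinitely many directions $0$ spells an infinite sequence of natural numbers. Let this sequence code $\theta_0,\theta_1,\ldots$, with finitely many spare numbers after each $\theta_r$. At the spare numbers, put the outcomes of the finished plays of $\theta_r$ as exits. Put the exit $0$ after an illegal code, and the exit $1$ everywhere else. This $1$-block computes $\Phi_z(Y)$. Dually, $\neg\Phi_y(\neg Y)$ is computed by a $0$-block. A binary conjunction is also computed by a block.

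Hence $\Psi_{z,y}(R)$ is computed by finitely many layers of blocks, whose last exits are variables $R(z',w)$ or continuous predicates $g$. Define the circuit $C(z,y)$ recursively by replacing each $g$ by the leaf $g(x)$, and each $R(z',w)$ by a block for the conjunction of $C(z',z)$ and $C(z',w)$.

By~\eqref{eq:compare} with $\beta=|z|$, there is a solution that gives each $C(z,y)$ the value $\chi(|z|<|y|)$. A chain that passes from $C(z,y)$ to $C(z',\cdot)$ goes through a true conjunction, so $|z'|<|z|$. Hence this solution has no chain. Therefore $C(z_0,y_0)\in L_3$ iff $x\notin W_{1,3}$.
\end{proof}

\subsection{Consistent markings}

Fix an unambiguous automaton with language $L$. The \emph{type} of a tree is the set of states from which it is accepted. Let $H$ be the finite set of types of trees. A type is \emph{accepting} if it contains an initial state. Each letter acts on $H$ as an operation of its arity.

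A \emph{step} consists of a letter, one of its directions, and \emph{side types} for the other directions. An infinite sequence $s$ of steps determines the type $\val(s)$ of any tree with such a branch and such side subtrees. The conditions $\val(s)=h$ are $\omega$-regular.

The \emph{profile} of a non-empty finite sequence of steps is the set of triples $(q,j,q')$ such that the automaton can go along it from $q$ to $q'$, with least priority $j$, sending sideways only states from the side types. Profiles form a finite semigroup that acts on $H$. The value of the infinite repetition of a sequence depends only on its profile $v$, and we denote it $v^\omega$. Then
\begin{equation}\label{eq:omega}
v\,v^\omega=v^\omega\qquad\text{and}\qquad(v^r)^\omega=v^\omega\quad\text{for }r\geq1.
\end{equation}

A \emph{context} $C$ is a tree with any number of holes, possibly infinite, and $C[s]$ has the tree $s$ in each hole. Whether $C[s]\in L$ depends only on the type of $s$. Write $h\leq h'$ if $C[h]\in L$ implies $C[h']\in L$ for every context $C$. This is a preorder, and the accepting types are closed upwards. The letters and $\val$ are monotone even when infinitely many arguments increase at once, since we can treat the finitely many pairs $h\leq h'$ one after another.

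A \emph{marking} $\lambda$ of $t$ assigns types to its nodes. For a branch $\pi$ starting at a node $u$, let $\val(\pi,\lambda)$ be the value of the steps along $\pi$, with side types given by $\lambda$. The marking is \emph{supported} if for all $u$ and all such $\pi$,
\[\lambda(u)\leq t(u)\big(\lambda(u0),\lambda(u1),\ldots\big)\qquad\text{and}\qquad\lambda(u)\leq\val(\pi,\lambda).\]
It is \emph{consistent}~\cite{BS} if both hold with equality.

\begin{proposition}\label{pro:supported}
If $t$ has a supported marking with an accepting type at the root, then $t\in L$.
\end{proposition}

We first prove a lemma on monoid actions, in the spirit of the minimal sets of tame congruence theory~\cite{HM}. A relation is \emph{invariant} if every element of the monoid preserves it.

\begin{lemma}\label{lem:order}
Let a finite monoid $M$ act on a finite set $U$ with $|U|\geq2$. Suppose that a map $v\mapsto v^\omega$ from $M$ to $U$ satisfies~\eqref{eq:omega}. Then $U$ has an invariant preorder in which every element is strictly above or strictly below some element.
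\end{lemma}

\begin{proof}
We use induction on $|M|+|U|$. If there is an invariant equivalence other than equality and the full one, apply the induction hypothesis to the quotient and pull the preorder back.

Assume that there is none. It is then enough to find an invariant preorder with one strict pair. Indeed, its associated equivalence must be equality, and its connected components must form the full equivalence.

Suppose that some idempotent $f\neq1$ has $|fU|\geq2$. The smaller monoid $fMf$ acts on $fU$ and satisfies the assumptions, so we get a preorder $\sqsubseteq$ on $fU$. Relate $y$ to $y'$ in $U$ if $fvy\sqsubseteq fvy'$ for all $v\in M$. This preorder is invariant and agrees with $\sqsubseteq$ on $fU$, so it has a strict pair.

Otherwise every idempotent other than $1$ acts as a constant. Let $I$ be the ideal of non-invertible elements. By Ramsey's theorem, a long enough product of elements of $I$ has an idempotent factor, and so is constant. Let $r\geq1$ be least such that all products of $r$ elements of $I$ are constant. Consider the invariant equivalence ``$vy=vy'$ for all $v\in I$''. If $r\geq2$, a non-constant product of $r-1$ elements has two distinct equivalent values. The equivalence is then full, which means that $r=1$. Thus every element of $I$ is constant.

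An invertible element has a power equal to $1$, so it fixes $1^\omega$ by~\eqref{eq:omega}. Hence the order that puts $1^\omega$ below all other elements, and leaves those incomparable, is invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:supported}]
First let the marking $\lambda$ be consistent, as in~\cite{BS}. Build a run $\rho$ top-down from an initial state, keeping $\rho(u)\in\lambda(u)$. Fix a branch $\pi$, and replace the subtree at each side node $v$ by a tree of type $\lambda(v)$. In the new tree, the subtree at each node $u$ of $\pi$ has type $\lambda(u)$. So every finite part of $\rho$ along $\pi$ extends to an accepting run on the new tree. There is only one such run, so it agrees with $\rho$ on all of $\pi$. Hence $\rho$ is accepting.

Now suppose that the proposition fails. The counterexamples $(t,\lambda)$ form an MSO-definable set, so we may take one with finitely many distinct subtrees. These subtrees are the vertices of a finite graph. Each vertex $x$ has a letter $a_x$, a type $\lambda(x)$, and successors $x_0,x_1,\ldots$

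Call a family of non-empty sets $A_x\subseteq H$ \emph{closed} if it satisfies two conditions. First, $a_x(A_{x_0},A_{x_1},\ldots)\subseteq A_x$. Second, each infinite walk from $x$, with arbitrary side types from the family, has its value in $A_x$. The sets $\{h\mid h\geq\lambda(x)\}$ form a closed family, since $\lambda$ is supported. Let $(A_x)$ be a minimal closed family inside it. The sets $a_x(A_{x_0},A_{x_1},\ldots)$ again form a closed family, so they are equal to the sets $A_x$.

\myPar{The marking game} At a position $(x,h)$ with $h\in A_x$, Builder chooses types $h_d\in A_{x_d}$ with $a_x(h_0,h_1,\ldots)=h$. We have just seen that he always can. Pathfinder then moves to some $(x_d,h_d)$, and loses if $a_x$ is nullary. Builder wins an infinite play if each type on it equals the value of the subsequent steps. This equality at one moment implies it at all earlier ones, so the condition does not depend on finite prefixes.

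Start at the root with any type from the family. This type is accepting. A winning strategy of Builder would be a consistent marking, giving $t\in L$. So Pathfinder wins, with a finite-memory strategy. Consider the finite graph of its reachable configurations, each consisting of a position and a memory state. Every configuration has an outgoing edge. Let $\Cc$ be a strongly connected component that no edge leaves.

We claim that for some vertex $x$, all the positions $(x,h)$ with $h\in A_x$ occur in $\Cc$. Otherwise the sets
\[A'_x=\{h\in A_x\mid(x,h)\text{ does not occur in }\Cc\}\]
are all non-empty. They form a closed family. Indeed, suppose that a letter or an infinite walk, applied to types from this family, gives a type $h$ such that $(x,h)$ occurs in $\Cc$. From that configuration let Builder play these types, and along the walk the values of its suffixes. Pathfinder would lose by following the walk forever. So in both cases he moves to a type from some $A'_{x'}$ while staying in $\Cc$, which is impossible. As $\Cc$ is non-empty, this closed family contradicts minimality. The claim follows.

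\myPar{The contradiction} Fix such an $x$ and a configuration $c\in\Cc$ with position $(x,h_0)$. Let $V$ be the semigroup of profiles of non-empty closed walks at $x$, with side types from the family. It acts on $A_x$, and $v^\omega\in A_x$ for $v\in V$. Let $S\subseteq V$ be the subsemigroup given by the closed walks of $\Cc$ at $c$. Each $v\in S$ satisfies $vh_0=h_0$. It also satisfies $v^\omega\neq h_0$, because Pathfinder wins the play that repeats the walk.

Choose an idempotent $e$ in the minimal ideal of $S$. Then $eSe$ is a group with identity $e$. The monoid $M=eVe$ acts on $U=eA_x$, which contains the distinct elements $h_0$ and $e^\omega$. Lemma~\ref{lem:order} gives an invariant preorder $\sqsubseteq$ on $U$. Reversing it if necessary, we get $y\in U$ strictly above $h_0$. Define a preorder on $A_x$ by
\[g\trianglelefteq g'\quad\text{iff}\quad evg\sqsubseteq evg'\text{ for all }v\in V.\]

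Take any $g\in A_x$. Some closed walk of $\Cc$ at $c$ passes through the position $(x,g)$, and splits there into non-empty parts with profiles $v_1,v_2\in V$. Then $v_2h_0=g$. Put $g'=v_2y$. For every $v\in V$,
\[evg=(evv_2e)\,h_0\ \sqsubseteq\ (evv_2e)\,y=evg'.\]
For $v=v_1$ this inequality is strict, since $ev_1v_2e\in eSe$ is invertible in $M$. So every element of the finite non-empty set $A_x$ has a strictly greater one under $\trianglelefteq$, a contradiction.
\end{proof}

\subsection{Four or more priorities}

\begin{proposition}\label{pro:collapse}
Let $n\geq4$. If $L$ is unambiguous and $L\in\bP_n$, then $L\in\bS_n$.
\end{proposition}

\begin{proof}
We keep the notation of the previous subsection. If $h\not\leq h'$, take a context with $C[h]\in L$ and $C[h']\notin L$. The map $s\mapsto C[s]$ is continuous, so $\{s\mid C[s]\notin L\}$ lies in $\bS_n$. This set contains all trees of type $h'$ and none of type $h$. For each pair of incomparable types $h,h'$, Corollary~\ref{cor:reduction} therefore gives disjoint sets $S_{h,h'},S_{h',h}\in\bS_n$ that contain all trees of type $h$ and $h'$, respectively.

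We define a game on a tree $t$. It begins with $\exists$ choosing an accepting type $h$ and making the \emph{assertion} $(\epsilon,h)$. After an assertion $(u,h)$, the player $\forall$ selects one of three tests.
\begin{enumerate}
\item[(a)] He names a type $h'$ incomparable with $h$. The play continues in a game of height $n$ for $t\restr u\in S_{h,h'}$.
\item[(b)] She gives types with $h\leq t(u)(h_0,h_1,\ldots)$. He chooses a direction $d$, and the next assertion is $(ud,h_d)$.
\item[(c)] He builds a branch from $u$ step by step, announcing a set $B_v\subseteq H$ for each side node $v$. Along the way he builds a run of a B\"uchi automaton for the $\omega$-regular property ``no choice of side types from the sets $B_v$ gives a value $\geq h$''. Whenever he announces $B_v$, she may interrupt with a new assertion $(v,h')$, where $h'\notin B_v$. If she never does, he wins iff the branch is infinite and his run is accepting.
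\end{enumerate}
Plays with infinitely many assertions are won by $\exists$. Outside the games in~(a), give priority $2$ to assertions, $3$ to the accepting states of his B\"uchi automaton, and $4$ to everything else. As $n\geq4$, all the priorities lie in $\{1,\ldots,n\}$. The game depends continuously on $t$, so it is enough to show that $\exists$ wins iff $t\in L$.

If $t\in L$, she always asserts the true type. In~(c) she interrupts as soon as some $B_v$ omits the true type at $v$. If this never happens, his run cannot be accepting. So she wins.

Conversely, assume that she wins. Let $B(u)$ be the set of types $h$ such that she wins from the assertion $(u,h)$. By~(b) and induction from the root, every $B(u)$ is non-empty. By~(a) and the disjointness of $S_{h,h'}$ and $S_{h',h}$, any two members of $B(u)$ are comparable. Let $\lambda(u)$ be a greatest member. Then $\lambda(\epsilon)$ is accepting, and (b) with monotonicity gives the first inequality required of a supported marking.

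Suppose that $\lambda(u)\not\leq\val(\pi,\lambda)$ for some branch $\pi$ from $u$. By monotonicity, no choice of side types from the sets $B(v)$ gives a value $\geq\lambda(u)$. Then $\forall$ refutes the assertion $(u,\lambda(u))$ in~(c) by playing $\pi$, the sets $B(v)$, and an accepting run, since every interruption leads to an assertion that she loses. This is impossible. Hence $\lambda$ is supported, and $t\in L$ by Proposition~\ref{pro:supported}.
\end{proof}

If an unambiguous language were Wadge equivalent to $W_{0,n-1}$ with $n\geq4$, Proposition~\ref{pro:collapse} would give $W_{0,n-1}\in\bS_n$, contrary to Fact~\ref{ft:strict}. The proof of Theorem~\ref{thm:complete} is complete.

\section{Conclusions}

One additional priority lets an unambiguous automaton leave any level of the alternating index hierarchy, and from three priorities on it is necessary. Completeness depends on parity: each class $\Sigma_n$ has a Wadge-complete unambiguous language, while $\Pi_n$ has one only for $n\leq3$. The threshold comes from the game in Proposition~\ref{pro:collapse}, whose own priorities $2,3,4$ fit into $\{1,\ldots,n\}$ exactly when $n\geq4$.

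The collapse proved there is topological, because the sets obtained by comparing stages need not be regular. We do not know whether it also holds for automata, that is, whether every unambiguous language in $\Pi_n$ belongs to $\Sigma_n$ when $n\geq4$. By Proposition~\ref{pro:collapse}, a counterexample could not be established by reducing $W_{0,n-1}$ to it.

\end{document}
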